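\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\br}{\mathbb R}
\newcommand{\bz}{\mathbb Z}
\newcommand{\bc}{\mathbb C}
\newcommand{\Lm}{\Lambda}
\newcommand{\lm}{\lambda}
\newcommand{\te}{\theta}
\newcommand{\eps}{\varepsilon}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Casimir eigenfunctions]{Restrictions of Casimir eigenfunctions\\
and a discrete wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be the Casimir operator on the unit tangent bundle of a compact hyperbolic surface, and let $O$ be the torus lying over a geodesic circle. A.~Reznikov proved that, on a fixed eigenspace of $C$, restriction to $O$ costs at most $\eps$ derivatives. We give a short elementary proof, which also removes the $\eps$. Invariant trilinear functionals and their asymptotics are replaced by a convexity inequality and an energy estimate for a three-term recurrence.
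\end{abstract}

\maketitle

\section{Introduction}

\subsection{Restriction problem}
How much $L^2$-regularity does a solution of a hyperbolic equation lose when it is restricted to a time-like hypersurface? The sharp local answer is a quarter of a derivative in general and a sixth for a curved hypersurface (see \cite{Ta}, \cite{GrS}). Reznikov \cite{R2} found a compact example in which the global geometry makes the loss arbitrarily small. The only proof of his theorem known to us is the original one, which rests on the theory of automorphic triple products developed in \cite{BR1} and \cite{R1}. Here we prove it directly.

\subsection{Casimir operator}
Let $G=\operatorname{PSL}_2(\br)$, and put
\[
\kappa_\te=\mat{\cos(\te/2)}{\sin(\te/2)}{-\sin(\te/2)}{\cos(\te/2)},\qquad
a_r=\mat{e^{r/2}}{0}{0}{e^{-r/2}},\qquad
K=\{\kappa_\te:\te\in\br/2\pi\bz\}.
\]
Let $Y=\Gamma\backslash G/K$ be a compact hyperbolic surface and $X=\Gamma\backslash G$ its unit tangent bundle. Both carry their natural probability measures, and we identify functions on $Y$ with $K$-invariant functions on $X$. The group acts by $\pi(g)f(x)=f(xg)$. The matrices
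\[
Z_1=\tfrac12\mat{1}{0}{0}{-1},\qquad Z_2=\tfrac12\mat{0}{1}{1}{0},\qquad
B=\tfrac12\mat{0}{1}{-1}{0}
\]
define vector fields on $X$, and the Casimir operator is $C=-Z_1^2-Z_2^2+B^2$. On $C^\infty(Y)$ it reduces to the nonnegative Laplacian $\Delta$. We write $U_\Lm=\{f\in C^\infty(X):Cf=\Lm f\}$.

\subsection{The restriction}
Take $r>0$, a point $y_0\in Y$, and a point $x_0\in X$ above it. The immersed torus lying over the geodesic circle with center $y_0$ and radius $r$ is $O=x_0Ka_rK$. With the area of $O$ normalized to be one, set
\[
H(f)=\int_O|f|^2\,do=\frac1{4\pi^2}\int_0^{2\pi}\!\!\int_0^{2\pi}
|f(x_0\kappa_\te a_r\kappa_{\te'})|^2\,d\te\,d\te' .
\]

\begin{theorem}\label{main}
For each eigenvalue $\Lm$ of $C$ there is a constant $A=A(Y,\Lm,r)$, independent of $y_0$, such that
\[
H(f)\le A\,\|f\|^2_{L^2(X)}\qquad\text{for all } f\in U_\Lm .
\]
\end{theorem}

The main theorem of \cite{R2} is this inequality with the larger Sobolev norm $\|f\|_{W^\eps(X)}$, $\eps>0$, on the right. It is stated there on $\Gamma\backslash\operatorname{PGL}_2(\br)$, which consists of two copies of $X$. Right multiplication by $\operatorname{diag}(-1,1)$ exchanges them and preserves $C$, the measure and the projection to $Y$. So Theorem~\ref{main} applies to both copies.

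\begin{remarks}
1. Four standard facts are quoted, each stated where it is used: the description of the irreducible representations in $L^2(X)$, van der Corput's lemma, the Sobolev inequality on $Y$, and the upper bound in the local Weyl law. The principal, complementary and discrete series are handled together, and $Y$ may have small eigenvalues.

2. We do not treat closed geodesics or the conjectured dependence of $A$ on $\Lm$. Both questions are raised in \cite{R2}, and neither is part of the theorem proved there.
\end{remarks}

\subsection{Idea of the proof of Theorem \ref{main}}
Let $\phi_k$ be the unit vector of weight $k$ in an irreducible component of $U_\Lm$. In Section~\ref{reps} we reduce the theorem to the pointwise bound
\begin{equation}\label{intro-short}
\sum_{|k-N|\le N^{2/3}}|\phi_k|^2\ll N^{2/3}.
\end{equation}
This reduction is Reznikov's \cite{R2}; we shorten it by using van der Corput's lemma in place of Airy asymptotics.

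The difficulty lies in \eqref{intro-short}. For Maass forms, and with an extra factor $N^\eps$, it is \cite[Theorem 1.5]{R1}. That proof needs the uniqueness of trilinear functionals, a stationary phase analysis of their kernels, and the mean-value bound for triple products of Bernstein and Reznikov \cite{BR1}. Reznikov and Su \cite{RS} later gave a softer argument by lattice point counting, but it yields only $N^{6/7}$ on intervals of length $N^{5/7}$.

In Section~\ref{wave} we work instead with the functions $S_n=\sum_{|k|\le n}|\phi_k|^2$ on $Y$. The Leibniz rule shows that they solve a wave equation with discrete time $n$. It also bounds their gradients, and this bound makes $\|S_n\|_2^2$ a convex function of $n$. A convex function of quadratic growth has bounded second differences on average, which controls the part of $S_n$ of frequency about $Q$ at times $n$ of size $Q$. An energy estimate carries this control to all later times. We finish as in \cite{R1}, by smoothing the sum and applying the local Weyl law.

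The relations obtained from the Leibniz rule are of a known kind. Recurrences for products of raised forms, and the device of pairing four forms in two ways, underlie the bootstrap for hyperbolic surfaces of Bonifacio \cite{Bo} and of Kravchuk, Maz\'a\v c and Pal \cite{KMP}. Adve \cite{Ad} uses them to control the high frequencies of such products, and the bootstrap gives bounds for triple products in \cite{A+}. For the principal series, the conclusion of Lemma~\ref{convex} also follows from the $L^4$-bound for $K$-types in \cite[Theorem 2.6]{BR2}. What we believe to be new is its proof by convexity and the resulting route to \eqref{intro-short}.

\section{Representation theory}\label{reps}

\subsection{Automorphic representations}
A function $f$ on $X$ has \emph{weight} $k\in\bz$ if $\pi(\kappa_\te)f=e^{ik\te}f$. (Our weights are half of those in \cite{R2}.) The complex conjugate vector fields $R=Z_1+iZ_2$ and $L=Z_1-iZ_2$ raise and lower the weight by one. We have $R^*=-L$, and on functions of weight $k$
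\[
-LR=C+k(k+1),\qquad -RL=C+k(k-1).
\]
For real $F\in C^\infty(Y)$ we have $\Delta F=-LRF$ and $|\nabla F|=|RF|$.

We use the following classical facts (\cite[Ch.~1]{GGP}, \cite[Ch.~VI]{La}, \cite[Ch.~VIII]{Kn}). The closure of $U_\Lm$ in $L^2(X)$ is a finite orthogonal sum of irreducible representations $V$, and the components of a smooth function are smooth. The weights of each $V$ have multiplicity one and form an interval in $\bz$. Matrix coefficients between weight vectors are real analytic on $G$. Finally, for some $s\in\bc$, the span of the weight vectors of $V$ embeds, as a module over the Lie algebra, in the circle model
\begin{equation}\label{model}
\pi_s(g)h=\bigl((g^{-1})'\bigr)^s\cdot h\circ g^{-1},\qquad h\in C^\infty(\br/2\pi\bz).
\end{equation}
Here $G$ acts on the circle by M\"obius maps, $e^{ik\te}$ has weight $k$, and $\pi_s$ need not be unitary.

Since there are finitely many components, it is enough to prove Theorem~\ref{main} for smooth $f$ in one of them. We fix such a $V$. Implied constants may depend on $Y$, $V$ and $r$, and on nothing else. Put
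\[
c_k=k(k+1)+\Lm .
\]
Let $\phi_k\in V$ be a unit vector of weight $k$, or $0$ if that weight does not occur. By the formulas for $LR$ and $RL$, the phases can be chosen so that
\begin{equation}\label{ladder}
R\phi_k=\sqrt{c_k}\,\phi_{k+1},\qquad L\phi_{k+1}=-\sqrt{c_k}\,\phi_k\qquad(k\in\bz).
\end{equation}
(If exactly one of $\phi_k,\phi_{k+1}$ vanishes, then $c_k=0$. If $c_k<0$, both vanish.) The densities $u_k=|\phi_k|^2$ are smooth functions on $Y$ of integral at most one.

\subsection{Geodesic circles}
The expansion $f=\sum_n\langle f,\phi_n\rangle\phi_n$ of a smooth $f\in V$ is its Fourier series along the $K$-orbits, so it converges uniformly. Parseval's identity in $\te'$ gives $H(f)=\sum_n|\langle f,\phi_n\rangle|^2H(\phi_n)$. Thus we have to show that
\begin{equation}\label{goal}
H(\phi_n)\ll1 .
\end{equation}
The case $n=0$ is trivial, and complex conjugation reverses weights. So we assume that $n\ge1$ and $\phi_n\ne0$.

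Put $z_k=\langle\pi(a_r)\phi_n,\phi_k\rangle$. Then $\phi_n(x_0\kappa_\te a_r)=\sum_kz_k\phi_k(x_0)e^{ik\te}$, and Parseval's identity in $\te$ gives
\begin{equation}\label{parseval}
H(\phi_n)=\sum_k|z_k|^2u_k(y_0).
\end{equation}
The second factor is controlled by the following form of \eqref{intro-short}, proved in Section~\ref{wave}.

\begin{theorem}\label{short}
For $N\ge1$, every interval $I\subset[-N,N]$ and every $y\in Y$,
\[
\sum_{k\in I}u_k(y)\ll|I|+N^{2/3}.
\]
\end{theorem}

\subsection{Oscillating integrals}
We turn to the first factor. The embedding into \eqref{model} sends each nonzero $\phi_k$ to $\omega_ke^{ik\te}$ with $\omega_k\ne0$. For such $k$ and $n$,
\[
\langle\pi(g)\phi_n,\phi_k\rangle=\frac{\omega_n}{\omega_k}\cdot
\frac1{2\pi}\int_0^{2\pi}\bigl(\pi_s(g)e^{in\te}\bigr)e^{-ik\te}\,d\te ,
\]
because both sides are analytic in $g$ and have the same derivatives at the identity. The constants $\omega$ cancel in the product $|z_k|^2=\langle\pi(a_r)\phi_n,\phi_k\rangle\langle\pi(a_r^{-1})\phi_k,\phi_n\rangle$ (compare the appendix of \cite{R2}). Let $\gamma$ be the action of $a_r^{-1}$ on the circle, lifted to $\br$. With a suitable origin, $\gamma'(\te)=(\cosh r-\sinh r\cos\te)^{-1}$. Changing variables by $\gamma$ in the second factor, we get
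\begin{equation}\label{product}
|z_k|^2=\frac1{4\pi^2}\int_0^{2\pi}(\gamma')^{s}e^{i\Phi}\,d\te\cdot
\int_0^{2\pi}(\gamma')^{1-s}e^{-i\Phi}\,d\te,\qquad \Phi=n\gamma(\te)-k\te ,
\end{equation}
unless $\phi_k=0$, in which case $z_k=0$.

Van der Corput's lemma \cite[Ch.~VIII, \S1.2]{St} says that an integral of $e^{\pm i\Phi}$ against a fixed smooth amplitude, over any subinterval of a period, is $O(\mu^{-1/2})$ if $|\Phi''|\ge\mu$ there. It is $O(\mu^{-1})$ if $\Phi'$ is monotone and $|\Phi'|\ge\mu$ there.

\begin{lemma}\label{coeff}
Let $D_k=n^{1/3}+\min_\pm|k-e^{\pm r}n|$. Then $|z_k|^2\ll(nD_k)^{-1/2}$ for $|k|\le2e^rn$, and $|z_k|^2\ll k^{-2}$ for $|k|>2e^rn$.
\end{lemma}

\begin{proof}
We bound each integral in \eqref{product}. The function $\Phi'=n\gamma'-k$ is monotone on $[0,\pi]$ and on $[\pi,2\pi]$, it takes the values $e^{\pm r}n-k$ at $0$ and $\pi$, and $|\Phi''|\asymp n|\sin\te|$. If $|k|>2e^rn$, then $|\Phi'|\ge|k|/2$ and the integral is $O(1/|k|)$.

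Otherwise $D=D_k\ll n$. Put $\eta=\eta_0(D/n)^{1/2}$ with a small constant $\eta_0=\eta_0(r)>0$. The complement of the $\eta$-neighborhood of $\{0,\pi\}$ contributes $\ll(n\eta)^{-1/2}\ll(nD)^{-1/4}$. If $D\le2n^{1/3}$, the neighborhood contributes $\ll\eta\ll(nD)^{-1/4}$. If $D>2n^{1/3}$, then $|\Phi'|\ge D/2-O(n\eta^2)\ge D/4$ on the neighborhood, so it contributes $\ll D^{-1}\le(nD)^{-1/4}$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We apply Lemma~\ref{coeff} and Theorem~\ref{short} to \eqref{parseval}. The terms with $|k|>2e^rn$ contribute $\ll\sum_{k\ne0}k^{-2}u_k(y_0)\ll1$. For $D\ge n^{2/3}$, the remaining $k$ with $D_k\le2D$ lie in two intervals of length at most $4D$, so the sum of $u_k(y_0)$ over them is $O(D)$. Separate the range $D_k\le n^{2/3}$, where $|z_k|^2\ll n^{-2/3}$, from the ranges $D<D_k\le 2D$ with $D=2^jn^{2/3}\ll n$, $j\ge0$. This gives
\[
H(\phi_n)\ll1+n^{-2/3}\cdot n^{2/3}+\sum_D(D/n)^{1/2}\ll1 ,
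\]
which is \eqref{goal}. \qed

\section{A discrete wave equation}\label{wave}

It remains to prove Theorem~\ref{short}. All norms in this section are taken on $Y$. We write $\delta^2\xi_n=\xi_{n+1}-2\xi_n+\xi_{n-1}$ for any sequence $\xi$. Put $n_0=\lceil|\Lm|\rceil+2$, so that $n^2\le c_n\le2n^2$ for $n\ge n_0$.

\subsection{The equation}
Let
\[
S_n=\sum_{|k|\le n}u_k,\qquad \rho_n=S_n-S_{n-1}=u_n+u_{-n}\quad(n\ge1),\qquad
J_k=\sqrt{c_k}\,\overline{\phi_k}\,\phi_{k+1}.
\]
The Leibniz rule and \eqref{ladder} give
\[
Ru_k=J_k-J_{k-1},\qquad LJ_k=c_k(u_{k+1}-u_k).
\]
The first relation telescopes to $RS_n=J_n-J_{-n-1}$, and $c_{-n-1}=c_n$. Applying $L$ to this identity, and estimating it by the Cauchy--Schwarz inequality, we obtain respectively, for $n\ge n_0$,
\begin{align}
c_n\,\delta^2S_n&=-\Delta S_n,\label{eq}\\
|\nabla S_n|^2&\le c_n\,\rho_n\rho_{n+1}.\label{grad}
\end{align}
No further representation theory is needed.

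\begin{lemma}\label{convex}
For $N\ge n_0$ we have $\|S_N\|_2\ll N$ and $\sum_{n=n_0}^N\|\Delta S_n\|_2^2\ll N^5$.
\end{lemma}

\begin{proof}
We have $\|S_N\|_1\le2N+1$, and $\|\nabla S_N\|_1\le2\sqrt{c_N}$ by \eqref{grad}. The first bound now follows from the Sobolev inequality $\|F\|_2\ll\|F\|_1+\|\nabla F\|_1$, which holds on any compact surface \cite[Ch.~2]{He}.

Put $\beta_n=\|S_n\|_2^2$. Expand the squares of $S_{n+1}=S_n+\rho_{n+1}$ and $S_{n-1}=S_n-\rho_n$, and use \eqref{eq} and \eqref{grad}. For $n\ge n_0$ we find
\begin{align*}
\delta^2\beta_n&=\|\rho_{n+1}\|_2^2+\|\rho_n\|_2^2+2\langle S_n,\delta^2S_n\rangle\\
&=\|\rho_{n+1}\|_2^2+\|\rho_n\|_2^2-2c_n^{-1}\|\nabla S_n\|_2^2\\
&\ge\|\rho_{n+1}-\rho_n\|_2^2=c_n^{-2}\|\Delta S_n\|_2^2 .
\end{align*}
So $\beta_n$ is convex in this range. It is also nondecreasing, since $0\le S_{n-1}\le S_n$. Hence
\[
\sum_{n=n_0}^Nc_n^{-2}\|\Delta S_n\|_2^2\le\beta_{N+1}-\beta_N
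\le\frac{\beta_{2N}-\beta_N}{N}\ll N ,
\]
and $c_n^2\le4N^4$ gives the second bound.
\end{proof}

\subsection{Energy estimate}
On an eigenfunction of $\Delta$, equation \eqref{eq} becomes a discrete form of Euler's equation $t^2\xi''=-\lm\xi$. The latter conserves $t\xi'^2-\xi\xi'+\lm\xi^2/t$, and we imitate this quantity. (The idea of extracting sharp growth rates from an ordinary differential equation supplied by the Casimir operator is familiar from \cite{Ra}.)

\begin{lemma}\label{energy}
Let $\lm\ge2$, and let $\xi$ be a real sequence with $c_n\delta^2\xi_n=-\lm\xi_n$ for $n\ge n_0$. Then, uniformly in $\lm$ and $\xi$,
\[
\xi_n^2\ll\frac{nm}{\lm}\,(\xi_m^2+\xi_{m+1}^2)\qquad\text{for } n\ge m\ge\max(n_0,\sqrt\lm).
\]
\end{lemma}

\begin{proof}
For $n\ge m$ put $d_n=\xi_{n+1}-\xi_n$ and $q_n=\lm/c_n$, so that $n^{-2}\le q_n\le1$. Define
\[
E_n=n(d_n^2+q_n\xi_n^2),\qquad
\widetilde E_n=nd_n^2-\xi_nd_n+nq_n\xi_n\xi_{n+1}.
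\]
These are comparable, because
\[
|\widetilde E_n-E_n|=|(nq_n-1)\xi_nd_n|\le n\sqrt{q_n}\,|\xi_nd_n|\le E_n/2 .
\]
Let $n>m$. From $d_n-d_{n-1}=-q_n\xi_n$ we get
\begin{align*}
nd_n^2-(n-1)d_{n-1}^2&=d_{n-1}^2-nq_n\xi_n(\xi_{n+1}-\xi_{n-1}),\\
\xi_nd_n-\xi_{n-1}d_{n-1}&=d_{n-1}^2-q_n\xi_n^2 .
\end{align*}
Since $(n+1)q_n-(n-1)q_{n-1}=2\Lm q_n/c_{n-1}$, it follows that
\[
\widetilde E_n-\widetilde E_{n-1}=q_n\,\xi_n\,\bigl(d_{n-1}+2\Lm\xi_{n-1}/c_{n-1}\bigr).
\]
By the definition of $E_{n-1}$, and since $2\le\lm\le n^2$, the three factors on the right are $O(\lm/n^2)$, $O(\sqrt{nE_{n-1}/\lm})$ and $O(\sqrt{E_{n-1}/n})$. Therefore $\widetilde E_n\le(1+O(\sqrt\lm/n^2))\widetilde E_{n-1}$. As $\sum_{n>m}\sqrt\lm/n^2\le1$, we conclude that $E_n\ll E_m$. Finally, $\xi_n^2\le2nE_n/\lm$ and $E_m\le3m(\xi_m^2+\xi_{m+1}^2)$.
\end{proof}

\subsection{Spectral expansion}
Let $\psi_j$ be a real orthonormal basis of $L^2(Y)$ with $\Delta\psi_j=\lm_j\psi_j$. Let $P_0$ be the orthogonal projection onto the eigenvalues $\lm_j\le n_0^2$. For $Q=2n_0,4n_0,8n_0,\dots$, let $P_Q$ be the projection onto $Q^2/4<\lm_j\le Q^2$. Then
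\begin{equation}\label{sup}
\|P_0F\|_\infty\ll\|F\|_1,\qquad \|P_QF\|_\infty\ll Q\,\|P_QF\|_2 .
\end{equation}
The first bound holds because $P_0$ has a fixed smooth kernel. The second follows by the Cauchy--Schwarz inequality from the local Weyl bound $\sum_{\lm_j\le Q^2}\psi_j(y)^2\ll Q^2$, see \cite{Ho}.

Let $n\ge2Q$. By \eqref{eq}, Lemma~\ref{energy} applies to $\xi_n=\langle S_n,\psi_j\rangle$ for every $\psi_j$ in the range of $P_Q$ and every $m$ with $Q\le m<2Q$. Sum over $j$, average over $m$, and use Lemma~\ref{convex}:
\begin{equation}\label{dyadic}
\|P_QS_n\|_2^2\ll\frac n{Q^2}\sum_{m=Q}^{2Q}\|P_QS_m\|_2^2
\ll\frac n{Q^6}\sum_{m=Q}^{2Q}\|\Delta S_m\|_2^2\ll\frac nQ .
\end{equation}

\subsection{Proof of Theorem \ref{short}}
Let $N$ be a large real number and $T=N^{2/3}$. Fix a smooth $\chi\ge0$ which is supported in $[-2,2]$ and equals $1$ on $[-1,1]$. Put $w_n=\chi((n-N)/T)$, $v_n=w_n-w_{n+1}$, and
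\[
F=\sum_nw_n\rho_n ,\qquad\text{so that}\qquad \|F\|_1\ll T.
\]
Summation by parts and \eqref{eq} give
\[
F=\sum_nv_nS_n,\qquad \Delta F=-\sum_n\delta^2(c_nv_n)\,S_n .
\]
Each sum has $O(T)$ nonzero terms, all with $N/2\le n\le2N$. By the mean value theorem, $v_n\ll T^{-1}$ and $\delta^2(c_nv_n)\ll N^2T^{-3}=1$. Consequently
\[
\|P_QF\|_2\ll\min(1,T/Q^2)\max_{N/2\le n\le2N}\|P_QS_n\|_2 .
\]
For $Q\le N/4$ the maximum is $O(\sqrt{N/Q})$ by \eqref{dyadic}. For $Q>N/4$ it is $O(N)$ by the first bound of Lemma~\ref{convex}. Now \eqref{sup} yields
\[
\|F\|_\infty\ll T+\sum_{Q\le N/4}\sqrt{NQ}\,\min(1,T/Q^2)+\sum_{Q>N/4}\frac{TN}Q
\ll T+N^{1/2}T^{1/4}\ll N^{2/3}.
\]
Since $\rho_n\ge0$, we have shown that
\begin{equation}\label{window}
\sum_{t\le n\le t+t^{2/3}}\rho_n(y)\ll t^{2/3}\qquad(y\in Y)
\end{equation}
for all large $t$. Each $\rho_n$ is bounded, so \eqref{window} holds for all $t\ge1$.

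Given $[a,b]\subset[1,N]$, set $t_0=a$ and $t_{i+1}=t_i+t_i^{2/3}$, and stop at the first point beyond $b$. Adding the bounds \eqref{window} for the $t_i\le b$ gives $\sum_{a\le n\le b}\rho_n(y)\ll b-a+N^{2/3}$. As $\rho_n=u_n+u_{-n}$ and $u_0$ is bounded, Theorem~\ref{short} follows. \qed

\end{document}
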